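# Global minimizers of the Wang–Yau quasi-local energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miao, Tam and Xie proved that the Brown–York mass is a $C^{3,\alpha}$-local minimum of the Wang–Yau energy when $H\le H_0$. We prove that it is the strict global minimum for round and for nearly round spheres, with no symmetry or admissibility condition on the time function. This covers large spheres in asymptotically Schwarzschild manifolds of positive mass. For arbitrary metrics of positive curvature we prove local minimality in $L^1$. We also bound the energy below by the Hawking mass when the latter is nonnegative, and show that $H\le H_0$ cannot be dropped. The main tool is a weighted Minkowski inequality.

## 1. Introduction

Let $\Sigma$ be a spacelike two-sphere with induced metric $\sigma$ and spacelike mean curvature vector of length $H>0$. Let $V$ be dual to the normal connection form in the mean curvature gauge.

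For a metric $\gamma$ of positive Gauss curvature, let $M(\gamma)$ be the total mean curvature of its isometric embedding in $\mathbb R^3$. Thus $M(\sigma_0)=8\pi$ for the unit round metric $\sigma_0$. Let $\mathcal T$ be the set of smooth functions $\tau$ such that $\sigma+d\tau^2$ has positive curvature, and put $W=\sqrt{1+|\nabla\tau|^2}$. The Wang–Yau energy [WY] of $\tau\in\mathcal T$ is given by
$$
8\pi E(\tau)=M(\sigma+d\tau^2)-P(H,\tau)+\int\langle V,\nabla\tau\rangle\,dv_\sigma ,
$$
$$
P(H,\tau)=\min_\theta\int\big(HW\cosh\theta+\theta\Delta\tau\big)\,dv_\sigma .\tag{1.1}
$$
The integrand in (1.1) is minimized pointwise, exactly when $HW\sinh\theta=-\Delta\tau$.

The Wang–Yau mass $m_{WY}$ is the infimum of $E$ over a subset of $\mathcal T$, the admissible functions. If $\sigma$ has positive curvature, let $h_0$ and $H_0$ be its second fundamental form and mean curvature in $\mathbb R^3$. If moreover $\Sigma$ is the mean convex boundary of a compact time-symmetric slice, then $V=0$, the function $\tau=0$ is admissible, and $E(0)$ is the Brown–York mass $m_{BY}$.

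### Previous results

Suppose $\operatorname{div}V=0$. The second variation of $8\pi E$ at $0$ is
$$
Q(\eta)=\int\Big(\frac{(\Delta\eta)^2}{H}+(H_0-H)|\nabla\eta|^2-h_0(\nabla\eta,\nabla\eta)\Big)dv_\sigma .
$$

- Miao, Tam and Xie [MTX] proved that if $H\le H_0$ and $H\not\equiv H_0$, then $Q>0$ on nonconstant $W^{2,2}$ functions and $0$ is a strict local minimum in $C^{3,\alpha}$. They asked whether $m_{BY}$ is always a local minimum in the time-symmetric case.
- Miao and Tam [MT] extended local minimality to large nearly round surfaces and small geodesic spheres. They asked whether $m_{WY}=m_{BY}$. They also gave abstract data $(\sigma_0,H)$ for which $Q$ takes negative values, without a filling of nonnegative scalar curvature.
- Chen, Wang and Yau [CWY] extended local minimality to general critical points. For axisymmetric $\sigma$ and $H<H_0$, they proved global minimality among *axisymmetric* $\tau$. Their comparison theorem also covers those $\tau$ that are admissible for the Euclidean embedding of $\sigma$.
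- Chen [C] determined the mass on apparent horizons and its limit near them. Chow [Ch] relaxed admissibility in the positivity theorem, while retaining the sign condition on the generalized mean curvature.

To my knowledge, minimality over all of $\mathcal T$ was not known even for general round spheres in the Schwarzschild spacetime.

### New results

**Theorem 1 (global minimality).** There is a universal $\delta_0>0$ with the following property. Suppose that $\operatorname{div}V=0$ and that one of the following holds.

(a) $\sigma$ is round, $H\le H_0$ and $H\not\equiv H_0$.

(b) After rescaling, $\|\sigma-\sigma_0\|_{C^3}\le\delta^{7/4}$ and $H\le2-\delta$ for some $\delta\in(0,\delta_0]$.

Then $E(\tau)>E(0)$ for every nonconstant $\tau\in\mathcal T$. In particular, $m_{WY}=m_{BY}$ in the time-symmetric case.

Case (b) includes all sufficiently large coordinate spheres in an asymptotically Schwarzschild manifold of mass $m>0$, in the sense of [MTX]. Indeed, after rescaling, $\|\sigma-\sigma_0\|_{C^3}=O(r^{-2})$ and $H=2-2m/r+O(r^{-2})$, so one can take $\delta=m/r$. The same applies to large Boyer–Lindquist spheres in Kerr.

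**Theorem 2 ($L^1$-local minimality).** Let $\sigma$ be any metric of positive curvature. Suppose that $\operatorname{div}V=0$ and that $Q>0$ on nonconstant $W^{2,2}$ functions. Then there is $\epsilon>0$ such that $E(\tau)>E(0)$ for every nonconstant $\tau\in\mathcal T$ with $\|\tau\|_{L^1}<\epsilon$.

This applies under the hypotheses of the main theorem of [MTX], and in the cases treated in [MT].

**Theorem 3 (Hawking mass bound).** Let $\sigma$ be any metric on $\Sigma$, of area $4\pi R^2$. Suppose $\alpha:=\big(\frac1{16\pi}\int H^2dv_\sigma\big)^{1/2}\le1$. Then for all $\tau\in\mathcal T$,
$$
E(\tau)\ge(1-\alpha)\Big(R^2+\frac1{4\pi}\int|\nabla\tau|^2dv_\sigma\Big)^{1/2}+\frac1{8\pi}\int\langle V,\nabla\tau\rangle\,dv_\sigma .
$$
If $\operatorname{div}V=0$, then $E(\tau)$ is therefore at least the Hawking mass $\frac R2(1-\alpha^2)$.

No filling or energy condition is needed here. The key is the following inequality.

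**Theorem 4 (weighted Minkowski inequality).** If $\gamma=\sigma+d\tau^2$ has positive curvature, then
$$
M(\gamma)\ge\min_{a<\min\tau,\ b>\max\tau}\Big\{2\pi(b-a)+\frac12\int\Big(\frac1{b-\tau}+\frac1{\tau-a}\Big)dv_\sigma\Big\}.
$$

For constant $\tau$ this is Minkowski's inequality $M^2\ge16\pi\,\mathrm{area}$. Equality holds for $\sigma=\sigma_0$ and $\tau=cx_3$, that is, for all prolate spheroids.

Finally, the questions of [MTX] and [MT] have negative answers in general.

**Proposition 5.** There is a compact time-symmetric slice, in a spacetime satisfying the dominant energy condition, whose boundary is round and has $H>0$, but for which $Q$ takes negative values and $m_{WY}<m_{BY}$.

I do not settle whether $H\le H_0$ implies global minimality for every $\sigma$ of positive curvature.

## 2. Preliminaries

Let $\mathcal C$ be the set of smooth metrics $\gamma$ on $S^2$ with Gauss curvature $K>0$. Write $dA$ for the area form of $\gamma$ and $h$ for the second fundamental form of its embedding. For symmetric tensors put $[A,B]=\operatorname{tr}A\operatorname{tr}B-\langle A,B\rangle$. If $A,B\ge0$, then $[A,B]\ge2\sqrt{\det A\det B}$.

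Along a smooth path in $\mathcal C$ one has $\dot M=\frac12\int[h,\dot\gamma]\,dA$; see [WY, Proposition 6.1] and [MST]. Since $\det h=K$,
$$
\dot\gamma=-2B+e,\ \ B\ge0\quad\Longrightarrow\quad\dot M\le-2\int\sqrt{K\det B}\,dA+\|e\|_\infty M.\tag{2.1}
$$
This is an infinitesimal relative of the monotonicity formula of Shi and Tam [ST].

We also have
$$
2\pi\operatorname{diam}\gamma\le M(\gamma).\tag{2.2}
$$
Indeed, $M$ is a multiple of the mean width, so it is monotone under inclusion. For a planar convex set it equals $\pi$ times the perimeter. A plane section through two points has perimeter at least twice their intrinsic distance.

Finally, inserting the minimizer $\theta$ for $H_1$ into (1.1) gives a version of the comparison in [CWY]:
$$
H\le H_1\quad\Longrightarrow\quad P(H_1,\tau)\ge P(H,\tau)+\int(H_1-H)W\,dv_\sigma .\tag{2.3}
$$

## 3. Proof of Theorem 4

We first maximize the right side over $\tau$ with $\gamma$ fixed, and then minimize the ratio of the two sides over $\gamma$. In this section $\sigma=\gamma-d\tau^2$, and derivatives, traces and determinants refer to $\gamma$. Thus $W=(1-|\nabla\tau|^2)^{-1/2}$ and $dv_\sigma=W^{-1}dA$.

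### 3.1 Maximizing over $\tau$

Fix $\varepsilon\in(0,1)$. For smooth $\tau$ with $|\nabla\tau|<1$ put
$$
d\mu=dv_\sigma+\varepsilon\,dA,\quad u=\frac1{b-\tau},\quad v=\frac1{\tau-a},\quad g=\frac{u+v}2,\quad q=u-v,
$$
$$
F(\gamma,\tau)=\min_{a<\min\tau,\ b>\max\tau}\Big\{2\pi(b-a)+\int g\,d\mu\Big\},\qquad F(\gamma)=\sup_\tau F(\gamma,\tau).
$$
Since $\tau$ is Lipschitz, $\int u^2d\mu\to\infty$ as $b\downarrow\max\tau$, and similarly for $v$. So the minimum is attained, also when $\varepsilon=0$, at the unique pair $(a,b)$ with
$$
\int u^2d\mu=\int v^2d\mu=4\pi.\tag{3.1}
$$
From now on $a,b$ denote this pair.

The functional $F(\gamma)$ is nondecreasing in $\gamma$ and satisfies $F(c^2\gamma)=cF(\gamma)$. Hence it is continuous under uniform convergence of metrics. Testing with endpoints at distance $\sqrt{\mathrm{area}/2\pi}$ from the range of $\tau$ gives
$$
F(\gamma)\le2\pi\operatorname{diam}\gamma+\sqrt{32\pi\operatorname{area}\gamma}.\tag{3.2}
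$$
Theorem 4 follows by letting $\varepsilon\to0$ in the inequality
$$
\lambda:=\inf_{\gamma\in\mathcal C}\frac{M(\gamma)}{F(\gamma)}\ge\sqrt{\frac{1-\varepsilon}{1+\varepsilon}},\tag{3.3}
$$
which we now prove. Let $\mathcal C_c\subset\mathcal C$ consist of the metrics with diameter at most $1$ and area at least $c$.

**Lemma 6.** For $\gamma\in\mathcal C_c$, the supremum $F(\gamma)$ is attained by a smooth $\tau$ satisfying
$$
\sigma^{ij}\nabla_i\nabla_j\tau+q(1+\varepsilon/W)=0.\tag{3.4}
$$
Moreover $W,u,v\in[C^{-1},C]$, where $C=C(c,\varepsilon)$.

*Proof.* The bounds on $u,v$ hold for every $\tau$. Put $d=b-\max\tau$. By Bishop–Gromov, the total area is at most $\pi$, and balls of radius $r\le1$ have area at least $cr^2$. So (3.1) gives
$$
2\varepsilon c\int_0^1\frac{r^2\,dr}{(d+r)^3}\le4\pi\le\frac{2\pi}{d^2}.
$$
This bounds $d$ above and below. The same argument applies to $a$.

Let $L=\sigma^{ij}\nabla_i\nabla_j$, where $\sigma^{ij}=\gamma^{ij}+W^2\tau^i\tau^j$. Then $WL\tau=\operatorname{div}(W\nabla\tau)$. Starting from any $\tau$, solve
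$$
\partial_s\tau=L\tau+q(1+\varepsilon/W).
$$
The numbers $a,b$ depend smoothly on $\tau\in C^1$, so the nonlocal term is of lower order and a solution exists for short time. Direct differentiation gives
$$
\frac d{ds}F(\gamma,\tau)=\int gW(\partial_s\tau)^2dA.\tag{3.5}
$$
For $z=\log W$, differentiating the equation and commuting derivatives gives
$$
(\partial_s-L)z=-W^2\sigma^{ij}\tau_{il}\tau_j{}^l+(W^2-1)\big((u^2+v^2)(1+\varepsilon/W)-K\big)-\varepsilon qW\langle\nabla\tau,\nabla z\rangle .
$$
Let $m(s)=\min\tau$, so that $m'\ge-C$ almost everywhere. Put $Z=z+\frac N2(\tau-m)^2$. At a spatial maximum of $Z$ we have $|\nabla z|\le N$. Since $K>0$ and $\sigma^{ij}\tau_i\tau_j=W^2-1$, at that point
$$
\partial_sZ\le(C-N)(W^2-1)+CNW .
$$
Take $N=C+1$. Then $\max Z$ decreases at rate at least $1$ whenever it exceeds a constant depending only on $c,\varepsilon$. So $W$ stays bounded, and eventually $W\le C(c,\varepsilon)$.

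The flow is therefore uniformly parabolic with bounded gradient. The Hölder gradient estimate [L, Chapter XII] makes $\nabla\tau$, and hence $a$ and $b$, uniformly Hölder continuous. Schauder estimates then give existence for all time and compactness modulo constants. By (3.2) and (3.5), a subsequence converges to a solution of (3.4) whose value of $F$ is at least the initial one.

Apply this to each member of a maximizing sequence. The resulting solutions satisfy the uniform bounds, so elliptic estimates give a smooth limit. ∎

For this maximizer define the positive tensor $k=g(W\sigma+\varepsilon\gamma)$. Its determinant is $g^2(1+\varepsilon W)(1+\varepsilon/W)$.

**Lemma 7.** There is $C=C(c,\varepsilon)$ such that for $\|e\|_\infty\le1/C$,
$$
F(\gamma+e)\ge F(\gamma)+\frac12\int[k,e]\,dA-C\|e\|_\infty^2.\tag{3.6}
$$
Moreover,
$$
\int\frac KW\,dA\ge\frac{1-\varepsilon}{1+\varepsilon}\int\frac{\det k}W\,dA.\tag{3.7}
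$$

*Proof.* Use primes for the quantities belonging to $(\gamma+e,\tau)$, and write $d\mu'=y^2d\mu$. We have $y^2u'\ge2yu-u^2/u'$. By (3.1), $\int(u^2/u')\,d\mu=4\pi(b'-b)+\int u\,d\mu$. Treating $v$ in the same way, we obtain
$$
F(\gamma+e,\tau)\ge F(\gamma)+2\int g(y-1)\,d\mu .
$$
Expanding $y$ in $e$ gives (3.6).

The Bochner formula and Cayley–Hamilton give
$$
\operatorname{div}\Big(\frac W{1+W}\big(\nabla_{\nabla\tau}\nabla\tau-\Delta\tau\,\nabla\tau\big)\Big)=K\Big(1-\frac1W\Big)-W\det\nabla^2\tau .
$$
The determinant of $\nabla^2\tau$ with respect to $\sigma$ is $W^2\det\nabla^2\tau$, and it is at most $\frac14(L\tau)^2$. So Gauss–Bonnet and (3.4) give
$$
\int\frac KW\,dA\ge4\pi-\int\frac{q^2}4\Big(1+\frac\varepsilon W\Big)^2\frac{dA}W .
$$
By (3.1), $4\pi=\int(g^2+q^2/4)(1+\varepsilon W)W^{-1}dA$. Also $q^2/4\le g^2$ and $(1+\varepsilon/W)^2\le(1+\varepsilon)(1+\varepsilon W)$. Hence the right side is at least $(1-\varepsilon)\int g^2(1+\varepsilon W)W^{-1}dA$, which proves (3.7). ∎

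### 3.2 Minimizing over $\gamma$

We may assume $\lambda<1$. Put $J=M-\lambda F\ge0$. Choose $\gamma_n\in\mathcal C$ with $M(\gamma_n)=1$ and $M(\gamma_n)/F(\gamma_n)\to\lambda$. By (2.2) and (3.2), the values $F(\gamma_n)$ are bounded and the areas are bounded below. Thus $\lambda>0$, $J(\gamma_n)\to0$, and $\gamma_n\in\mathcal C_c$ for some $c>0$ and all large $n$. We decrease $c$ and pass to subsequences without comment.

**Step 1: an integral curvature bound.** Run the Ricci flow $\dot\gamma=-2K\gamma$ from $\gamma_n$. It preserves $K>0$ and exists until the area, which decreases at rate $8\pi$, vanishes [Ha]. So it stays in $\mathcal C_c$ for a uniform time.

By (2.1) and (3.6), the upper right derivative of $J$ is at most $C-2\int K^{3/2}dA$. Integrate this over an interval of length $J(\gamma_n)+1/n$ and use $J\ge0$. At some time in that interval, $\int K^{3/2}dA\le C$. We may therefore assume
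$$
J(\gamma_n)\to0,\qquad\int K_n^{3/2}dA_n\le C.
$$

**Step 2: compactness.** By uniformization and Hersch's balancing argument, we may write $\gamma_n=e^{2\phi_n}\sigma_0$ with $\int x\,dA_n=0$. Then the complement of any $\sigma_0$-disc of radius $\pi/3$ carries at least a third of the area.

The first eigenvalue of $\gamma_n$ is at least $1$, since $K>0$ and the diameter is at most $1$ [LY]. Apply the Poincaré inequality to a logarithmic cutoff function, whose Dirichlet energy is conformally invariant. It follows that $\sigma_0$-discs of small radius $r$ have $\gamma_n$-area at most $C/|\log r|$.

For any metric put $\kappa(\gamma)=K\,dA/dA_{\sigma_0}$, so that $\kappa_n=1-\Delta_0\phi_n>0$. By Hölder's inequality, $\kappa_n$ has uniformly small integral over small discs. Green's formula and Jensen's inequality, as in [BM], now show that $\phi_n-\bar\phi_n\ge-C$ and that $e^{\phi_n-\bar\phi_n}$ is bounded in every $L^p$, $p<\infty$. The area bounds control the means $\bar\phi_n$.

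Hence $\kappa_n=K_ne^{2\phi_n}$ is bounded in $L^{5/4}$. So $\phi_n$ is bounded in $L^\infty$, and then in $W^{2,3/2}$. Consequently $\phi_n\to\phi$ uniformly, where $\phi\in W^{2,3/2}$ and $\kappa:=1-\Delta_0\phi\ge0$. Put $\gamma=e^{2\phi}\sigma_0$.

Now replace $\phi_n$ by the heat regularization $e^{\Delta_0/n}\phi$. The new metrics lie in $\mathcal C_c$ and converge strongly in $W^{2,3/2}$. We still have $J(\gamma_n)\to0$. Indeed, $F$ is continuous, and linear interpolation between the old and new $\phi_n$ stays in $\mathcal C$, so $M$ changes by $o(1)$ by (2.1).

Let $\tau_n$ be the maximizers from Lemma 6, with $\min\tau_n=0$. They converge uniformly to some $\tau$, and $a_n,b_n$ converge. By (3.4), $\operatorname{div}(W_n\nabla\tau_n)$ is bounded. Test this against $\tau_n-\tau$ and use the strong monotonicity of $\xi\mapsto\xi/\sqrt{1-|\xi|^2}$. We get $d\tau_n\to d\tau$ in $L^2$. So $W_n\to W$ and $k_n\to k$ boundedly almost everywhere, and (3.7) holds for the limit.

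**Step 3: we claim that $K\le\lambda^2\det k$ almost everywhere.** Fix a smooth positive definite tensor $B$ and a bounded measurable function $f$ with $0\le f\le\kappa$. We construct a variation that approximates $-2fB$ and keeps the curvature positive. Put $f_n=e^{\Delta_0/n}f$, so that $0\le f_n\le\kappa_n$.

Under $\dot\gamma=-2\chi B$, the form $K\,dA$ varies by $\nabla^i\nabla^j\big(\chi((\operatorname{tr}B)\gamma-B)_{ij}\big)dA$. Hence
$$
\mathcal L_n\chi:=\frac d{ds}\Big|_{s=0}\kappa(\gamma_n-2s\chi B)=\operatorname{div}_0(A_n\nabla_0\chi+\chi Y_n).
$$
Here $A_n$ is uniformly positive and bounded in $W^{2,3/2}$, and $Y_n$ is bounded in $W^{1,3/2}\subset L^6$.

For small $\rho>0$ solve
$$
\chi_n-\rho\,\mathcal L_n\chi_n=f_n .
$$
The associated form is coercive, because $\|Y_n\|_6\|\chi\|_3\|\nabla\chi\|_2\le\epsilon'\|\nabla\chi\|_2^2+C_{\epsilon'}\|\chi\|_2^2$ for every $\epsilon'>0$. So there is a smooth solution. Testing with its negative part gives $\chi_n\ge0$, and testing with $\chi_n$ gives
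$$
\|\chi_n\|_2^2+\rho\|\nabla\chi_n\|_2^2\le C\tag{3.8}
$$
uniformly in $n$ and $\rho$.

For fixed $\rho$, the Calderón–Zygmund estimate bounds $\chi_n$ in $W^{2,3/2}$. To see this, note that the lower order terms have $L^{3/2}$ norm at most $C(\|\nabla\chi_n\|_2+\|\chi_n\|_\infty)$, and the last norm is absorbed by interpolation. Thus $\chi_n\to\chi^\rho$ uniformly. Until we let $\rho\to0$, constants may depend on $\rho$, but not on $n$ or $s$.

Put $\tilde\gamma_s=\gamma_n-2s\chi_nB$. The density $\kappa(\gamma)$ is linear in the second derivatives of $\gamma$ and quadratic in the first derivatives, and $W^{2,3/2}\subset C^0\cap W^{1,6}$. Therefore
$$
\kappa(\tilde\gamma_s)=\kappa_n+\frac s\rho(\chi_n-f_n)+\mathcal R_s,\qquad\mathcal R_0=0,\qquad\|\partial_s\mathcal R_s\|_{3/2}\le Cs .
$$
By Gauss–Bonnet, $\mathcal R_s$ has integral zero. Let $\psi_s$ be the mean-zero solution of
$$
\frac{dA_{\tilde\gamma_s}}{dA_{\sigma_0}}\,\Delta_{\tilde\gamma_s}\psi_s=\mathcal R_s .
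$$
The operator on the left equals $\Delta_0$ at $s=0$, and its $s$-derivative is bounded from $W^{2,3/2}$ to $L^{3/2}$. So $\psi_0=0$ and $\|\partial_s\psi_s\|_\infty\le Cs$.

On an interval $0\le s\le s_0$ independent of $n$, the smooth metrics $\gamma_{n,s}=e^{2\psi_s}\tilde\gamma_s$ satisfy
$$
\kappa(\gamma_{n,s})=\kappa_n+\frac s\rho(\chi_n-f_n)\ge\Big(1-\frac s\rho\Big)\kappa_n>0,\qquad\partial_s\gamma_{n,s}=-2\chi_nB+O(s).
$$
By (2.1) and (3.6),
$$
0\le J(\gamma_{n,s})\le J(\gamma_n)-s\int\chi_nD_n\,dA_n+Cs^2,\qquad D_n=2\sqrt{K_n\det B}-\lambda[k_n,B].
$$
The functions $D_n$ converge in $L^3$ to $D=2\sqrt{K\det B}-\lambda[k,B]$. Letting $n\to\infty$ and then $s\to0$ gives $\int\chi^\rho D\,dA\le0$. By (3.8) and the equation, $\chi^\rho\to f$ weakly in $L^2$ as $\rho\to0$. Hence $\int fD\,dA\le0$.

Since $f$ is arbitrary, $D\le0$ almost everywhere on $\{K>0\}$. Using a countable dense set of tensors $B$, we see that at almost every such point this holds for all positive $B$. Taking $B=k$ proves the claim.

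Inserting the claim in (3.7) gives (3.3). This proves Theorem 4. ∎

## 4. Proofs of Theorems 3 and 1(a)

From now on, derivatives and integrals refer to $\sigma$ unless stated otherwise.

Add a constant to $\tau$ so that the minimizing pair in Theorem 4 is $(-r,r)$. Then
$$
M(\sigma+d\tau^2)\ge4\pi r+\int g,\qquad g=\frac r{r^2-\tau^2}.
$$
In (1.1) take $\theta=\operatorname{artanh}(\tau/r)$, and put $w=W\cosh\theta$. Then $\nabla\theta=g\nabla\tau$ and $w^2=rgW^2$. So $P(H,\tau)\le\int\big(Hw-g(W^2-1)\big)$. By the arithmetic–geometric mean and Cauchy–Schwarz inequalities,
$$
M(\sigma+d\tau^2)-P(H,\tau)\ge4\pi r+\frac{\|w\|_2^2}r-\int Hw\ge(1-\alpha)\sqrt{16\pi}\,\|w\|_2.\tag{4.1}
$$
Since $w\ge W$, Theorem 3 follows.

For the constant function $2/R$ in place of $H$ we have $\alpha=1$. Thus, for every $\sigma$ and every $\tau\in\mathcal T$,
$$
M(\sigma+d\tau^2)\ge P(2/R,\tau).\tag{4.2}
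$$
If equality holds, then $w=r/R$ and $\theta$ is the minimizer in (1.1). This gives $\Delta\tau=-2\tau/R^2$.

In case (a) of Theorem 1 we have $H_0=2/R$. So (2.3) and (4.2) give
$$
E(\tau)\ge E(0)+\frac1{8\pi}\int(H_0-H)(W-1).
$$
If $E(\tau)=E(0)$, then $\tau$ is the restriction of an affine function to the round sphere, and $\nabla\tau=0$ on the nonempty open set $\{H<H_0\}$. Hence $\tau$ is constant. ∎

## 5. Proofs of Theorems 2 and 1(b)

Assume that $\operatorname{div}V=0$ and $\sigma\in\mathcal C$. For $\tau\in\mathcal T$ and $0\le t\le1$, put $\sigma_t=\sigma+t\,d\tau^2$. Its curvature has the sign of
$$
K_\sigma+\frac{t\det\nabla^2\tau}{1+t|\nabla\tau|^2},
$$
which is monotone in $t$. So $\sigma_t\in\mathcal C$, and $M(\sigma_t)$ is nondecreasing, as observed in [CWY] and [C].

Let $X_t$ be the embedding of $\sigma_t$, let $p$ be its support function, and let $x_t:S^2\to\Sigma$ be the inverse of its Gauss map. On the unit sphere put $\mathsf R=\nabla^2p+p\sigma_0$ and $\tilde\tau=\tau\circ x_t$. In these coordinates the variation formula reads
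$$
2\frac d{dt}M(\sigma_t)=\int_{S^2}\mathsf R^{-1}(\nabla\tilde\tau,\nabla\tilde\tau)=\sup_Y\int_{S^2}\big(-2\tilde\tau\operatorname{div}Y-\mathsf R(Y,Y)\big),\tag{5.1}
$$
where $Y$ ranges over smooth vector fields. For fixed $Y$, integration by parts shows that $\int\mathsf R(Y,Y)$ is a bounded linear functional of $p\in C^0$.

Suppose now that $E(\tau)\le E(0)$, and put $\beta^2=\int(W-1)$. Taking $\theta=0$ in (1.1) gives
$$
0\le M(\sigma_t)-M(\sigma)\le P(H,\tau)-\int H\le C\beta^2.\tag{5.2}
$$
Taking $\theta=-y\operatorname{sgn}\Delta\tau$, for any measurable $y\ge0$, gives
$$
\int y|\Delta\tau|\le C\beta^2+C\int W(\cosh y-1).\tag{5.3}
$$

**Lemma 8.** Let $0<\vartheta<1$. Suppose that $E(\tau)\le E(0)$, that $\tau$ has mean zero, and that $\beta>0$ is small. Then $\tau=\tau'+\tau''$, where
$$
\|\tau'\|_{W^{2,2}}\le C\beta,\qquad\|\nabla\tau''\|_{3/2}\le C\beta^2,\qquad\|\tau''\|_\infty\le C\beta^{1+\vartheta}.
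$$
Moreover, the distance functions satisfy $0\le d_{\sigma_t}-d_\sigma\le C\beta^\vartheta$. The constants depend on $\vartheta$, $\max H$ and $\sigma$, and are uniform for $\sigma$ near $\sigma_0$ in $C^3$.

*Proof.* Take $y=c\min(|\Delta\tau|,1)$ in (5.3), with $c$ small. Since $W(\cosh y-1)\le W-1+y^2$, we obtain
$$
\int\min(|\Delta\tau|^2,|\Delta\tau|)\le C\beta^2 .
$$
Let $U=\{|\Delta\tau|>1\}$, so that $|U|\le C\beta^2$. Let $\tau'$ and $\tau''$ be the Green potentials of $1_{U^c}\Delta\tau$ and $1_U\Delta\tau$. Then $\|\tau'\|_{W^{2,2}}\le C\beta$, and $\|\nabla\tau''\|_r\le C_r\beta^2$ for every $r<2$.

For $r=2/(1+\vartheta)$, Hölder's inequality gives $\|W\|_{L^r(U)}\le C\beta^{1+\vartheta}$. Fix $x$ and write $d=d_\sigma(x,\cdot)$. Take $y=c\,1_U(1+|\log d|)$ in (5.3), with $c$ so small that $e^y$ is bounded in the dual of $L^r$. This gives
$$
\int_U|\Delta\tau|\,(1+|\log d|)\le C\beta^{1+\vartheta}.
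$$
By the standard bounds on the Green function and its gradient, the left side controls both $|\tau''(x)|$ and $\int|\nabla\tau''|/d$. Since $W-1\le\frac12|\nabla\tau'|^2+|\nabla\tau''|$, we also get
$$
\int\frac{W-1}d\le C\beta^{1+\vartheta}.\tag{5.4}
$$

Let $\zeta$ be the $\sigma_t$-distance from a point, so that $|\nabla\zeta|\le W$. Let $\bar\zeta(x)$ be the average of $\zeta\circ\exp_x$ over the disc of radius $\beta$. By (5.4),
$$
|\nabla\bar\zeta|\le1+C\beta^\vartheta,\qquad|\zeta-\bar\zeta|(x)\le C\int_{d<\beta}\frac Wd\le C\beta .
$$
These two bounds give the distance estimate. ∎

### Proof of Theorem 2

Suppose that $\tau_n\in\mathcal T$ are nonconstant, $\tau_n\to0$ in $L^1$, and $E(\tau_n)\le E(0)$. We may assume that they have mean zero.

With $y=1$, (5.3) gives $\|\Delta\tau_n\|_1\le C(1+\|\nabla\tau_n\|_1)$. The interpolation inequality $\|\nabla\tau\|_1\le\epsilon\|\Delta\tau\|_1+C_\epsilon\|\tau\|_1$ then gives $\|\nabla\tau_n\|_1\to0$. So $\beta_n\to0$.

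By Lemma 8, a subsequence of $\tau_n'/\beta_n$ converges to some $\eta$, weakly in $W^{2,2}$ and strongly in $W^{1,3}$. Also $\tau_n/\beta_n\to\eta$ uniformly. The elementary inequality
$$
W-1\le\tfrac12|\nabla\tau'|^2+|\nabla\tau'||\nabla\tau''|+C|\nabla\tau''|^{3/2}
$$
shows that $\beta_n^{-2}(W_n-1)\le\frac12|\nabla\eta|^2$, up to an error tending to $0$ in $L^1$. Since the left side has integral $1$, the function $\eta$ is nonconstant.

Use $\theta=\beta_n\zeta$ in (1.1), with $\zeta$ smooth. Let $n\to\infty$, and then let $\zeta\to-\Delta\eta/H$ in $L^2$. This yields
$$
\limsup\beta_n^{-2}\Big(P(H,\tau_n)-\int H\Big)\le\frac12\int\Big(H|\nabla\eta|^2-\frac{(\Delta\eta)^2}H\Big).
$$

We now use Volkov's stability theorem [V]: if the intrinsic distance functions of closed convex surfaces converge uniformly to that of a closed convex surface, then the embeddings converge uniformly after Euclidean isometries. By Lemma 8 it applies to $\sigma+t\,d\tau_n^2$ for each $t$.

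So the support functions converge uniformly to that of $\sigma$. The inverse Gauss maps also converge uniformly, because $x_t(\omega)$ maximizes $\omega\cdot X_t$ and the limit surface is strictly convex. Hence we can pass to the limit in (5.1) for each $Y$. Fatou's lemma in $t$ gives
$$
\liminf\beta_n^{-2}\big(M(\sigma+d\tau_n^2)-M(\sigma)\big)\ge\frac12\int\big(H_0|\nabla\eta|^2-h_0(\nabla\eta,\nabla\eta)\big).
$$
Since $E(\tau_n)\le E(0)$, the last two displays give $Q(\eta)\le0$, a contradiction. ∎

### Proof of Theorem 1(b)

By (2.3), $E(\tau)-E(0)$ is nonincreasing in $H$. So we may assume $H=2-\delta$. Suppose that $\tau$ is nonconstant and $E(\tau)\le E(0)$. All constants below are universal.

*The time function is small.* In terms of the support function,
$$
\frac{M^2}{16\pi}-\mathrm{area}=\frac12\int_{S^2}\big(|\nabla p|^2-2(p-\bar p)^2\big),\qquad\bar p=\frac M{8\pi}.\tag{5.5}
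$$
Choose the origin so that $p$ has no first spherical harmonics. Then the right side is comparable to $\|p-\bar p\|_{W^{1,2}}^2$.

By Nirenberg's estimate [N, p. 353], the embedding of $\sigma$ is within $C\delta^{7/4}$ of the standard one in $C^2$. So (5.5) gives $M(\sigma)-8\pi R\le C\delta^{7/2}$. On the other hand, (2.3), (4.2) and $E(\tau)\le E(0)$ give
$$
(2/R-H)\,\beta^2\le M(\sigma)-8\pi R .
$$
Since $2/R-H\ge\delta/2$, we conclude that $\beta\le C\delta^{5/4}$. Apply Lemma 8 with $\vartheta=9/10$, and put $s=\delta^{9/8}$, so that $\beta^\vartheta\le Cs$.

*The surfaces $X_t$ are nearly round.* The area of $\sigma_t$ is at least that of $\sigma$. So (5.2) and (5.5) give $\|p-1\|_{W^{1,2}}\le C\delta^{5/4}$ for each $t$. Since $p$ is uniformly Lipschitz,
$$
\|p-1\|_\infty\le C\|p-1\|_{18}^{9/10}\le Cs .
$$
Thus $X_t(\Sigma)$ lies between concentric spheres of radii $1\pm Cs$. Nearest-point projections onto convex sets are $1$-Lipschitz, so $d_{\sigma_t}(x,y)$ differs by $O(s)$ from the angle between $X_t(x)$ and $X_t(y)$. By Lemma 8, $X_t(x)\cdot X_t(y)=x\cdot y+O(s)$. After an orthogonal transformation, therefore, $X_t(x)=x+O(s)$.

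Since $X_t(x_t(\omega))=p\,\omega+\nabla p$, we get $\|x_t(\omega)-\omega\|_{L^2(S^2)}\le Cs$. Using $W^{2,2}\subset C^{9/10}$ and $s^{9/10}=\delta^{81/80}$, we find
$$
\|\tilde\tau-\tau\|_{L^1(S^2)}\le C\beta s^{9/10}=o(\delta)\,\beta .
$$

*Comparing the two terms of the energy.* In the rest of the proof, norms are $L^2$ norms for $\sigma_0$. Up to a constant, write $\tau=\ell+\eta$, where $\ell$ is linear and $\eta$ contains the harmonics of degree at least $2$. Both are $O(\beta)$ uniformly. Taking $Y=\nabla\ell$ in (5.1) and integrating in $t$ gives
$$
M(\sigma_1)-M(\sigma)\ge\|\ell\|^2-o(\delta)\beta^2 .
$$
Put $N=\|\nabla\tau\|^2=2\|\ell\|^2+\|\nabla\eta\|^2$, so that $\beta^2\le N$. Take $\theta=\ell+2\eta$ in (1.1). Since $W\cosh\theta-1\le\frac12(1+C\beta^2)(|\nabla\tau|^2+\theta^2)$,
$$
P(H,\tau)-\int H\le\Big(1-\frac\delta2\Big)\big(N+\|\ell\|^2+4\|\eta\|^2\big)-2\|\ell\|^2-2\|\nabla\eta\|^2+o(\delta)N .
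$$
Subtracting,
$$
8\pi\big(E(\tau)-E(0)\big)\ge\Big(\frac\delta2-o(\delta)\Big)N+\|\nabla\eta\|^2-4\|\eta\|^2 .
$$
As $\|\nabla\eta\|^2\ge6\|\eta\|^2$, the right side is positive for small $\delta$. This is a contradiction. ∎

## 6. Proof of Proposition 5

We use the rotational spheres of constant curvature in $S^2\times\mathbb R$; see [AEG]. For $0<a<1$ put $b=\sqrt{1-a^2}$ and $m=\sqrt{a^2+b^2x_3^2}$. The map
$$
x\mapsto\Big(x_1,\ x_2,\ \frac mb;\ \frac ab\operatorname{arsinh}\frac{bx_3}a\Big)
$$
embeds the unit sphere isometrically in $S^2(1/b)\times\mathbb R$, where $S^2(1/b)$ has radius $1/b$. The image bounds a compact domain. Its principal curvatures are $a$ and $a/m^2$, so $H=a+a/m^2$.

The ambient manifold is a time-symmetric slice of $\mathbb R^{1,1}\times S^2(1/b)$. The Einstein tensor of this spacetime is $-b^2g_{\mathbb R^{1,1}}$, so the dominant energy condition holds.

As $a\to0$, the measure $H\,dv$ converges to $\pi$ times arclength on the equator. Use Mercator coordinates $(y,\varphi)$, with $x_3=\tanh y$. Put $\zeta=x_1^2-x_2^2$ and solve $\Delta\eta=-H\zeta$. Then $\eta=f(y)\cos2\varphi$, where
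$$
f(y)=\frac14\int e^{-2|y-y'|}H(y')\operatorname{sech}^4y'\,dy'\longrightarrow\frac\pi4e^{-2|y|}
$$
uniformly. Since $\int|\nabla\eta|^2=\int H\zeta\eta$ and $|\nabla\eta|\ge|\partial_\varphi\eta|$,
$$
Q(\eta)\le\int H\big(\zeta^2+\zeta\eta-(\partial_\varphi\eta)^2\big)\longrightarrow\pi^2\Big(1+\frac\pi4-\frac{\pi^2}4\Big)<0 .
$$
Fix a small $a$. Then $E(t\eta)<E(0)$ for small $t\neq0$.

These functions $t\eta$ are admissible. Here Jang's equation is the minimal surface equation, which is solvable for small boundary data by the implicit function theorem. The other two admissibility conditions are open and hold at $0$. Hence $m_{WY}<m_{BY}$. ∎
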